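\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Total weight choosability with two weights on each edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give each vertex of a graph a list of $k$ real numbers and each edge a list of $k'$ real numbers. The graph is $(k,k')$-choosable if one can always select weights from the lists so that adjacent vertices have different sums, the sum of a vertex being its own weight plus the weights of its edges. Every graph is conjectured to be $(2,2)$-choosable, but for edge lists of size $2$ the known general bound on $k$ is linear in the degree. We prove the following. (1) For large $\Delta$, every graph of maximum degree $\Delta$ is $(\lceil\Delta^{3/4}\ln\Delta\rceil,2)$-choosable. (2) For large $\Delta$, every $\Delta$-regular graph whose neighbourhoods have edge density at most $1-\Delta^{-1/10}$ is $(1,2)$-choosable. This extends to nearly regular graphs, and so the conjecture holds for almost all graphs. (3) Graphs with least eigenvalue at least $-2k$ are $(k+1,2)$-choosable, as are graphs whose bipartite subgraphs have average degree at most $2k$. Hence line graphs are $(2,2)$-choosable and planar graphs are $(3,2)$-choosable.
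\end{abstract}

{\small\noindent{\bf Key words:} total weighting; $(k,2)$-choosability; list 1-2 conjecture; local lemma; monotone map.}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. A {\em total weighting} of $G$ gives a real number $\phi(z)$ to every $z\in V\cup E$. The {\em sum} of a vertex $v$ is
$$\phi(v)+\sum_{e\ni v}\phi(e),$$
and $\phi$ is {\em proper} if the two ends of every edge have different sums.

Karo\'nski, {\L}uczak and Thomason \cite{KLT} conjectured that, in a graph without isolated edges, vertex weight $0$ and edge weights $1,2,3$ suffice for a proper weighting. This 1-2-3 conjecture was proved by Keusch \cite{Keusch}. Przyby{\l}o and Wo\'zniak \cite{PW10} conjectured that the weights $1,2$ suffice in every graph when they are used on both vertices and edges. A proof of this 1-2 conjecture was given by Deng and Qiu \cite{DQ}.

Lists were introduced into the subject in \cite{BGN,PW11,WZ11}. A graph is {\em $(k,k')$-choosable} if, whenever each vertex has a list of $k$ reals and each edge has a list of $k'$ reals, some proper total weighting takes all its values from the lists. Przyby{\l}o and Wo\'zniak \cite{PW11} and Wong and Zhu \cite{WZ11} conjectured that every graph is $(2,2)$-choosable. Wong and Zhu also made the weaker conjecture that every graph is $(k,2)$-choosable for some absolute constant $k$.

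Constant bounds are known when the edges have longer lists. All graphs are $(2,3)$-choosable \cite{WZ16}, and graphs without isolated edges are $(1,17)$-choosable \cite{Cao} and indeed $(1,5)$-choosable \cite{Zhu}. Much less is known for edge lists of size $2$. The $(2,2)$ conjecture has been verified for particular families, among them complete graphs and trees \cite{WZ11}, complete bipartite graphs \cite{WYZ}, subcubic graphs and Halin graphs \cite{WZperm}, and $2$-degenerate graphs \cite{WZdeg}. The theorem of Deng and Qiu covers all graphs, but requires the two numbers in every list to have the same difference. For arbitrary graphs and lists, the best bound we know of is that of Wong and Zhu \cite{WZdeg}: $G$ is $(\lceil{\rm mad}(G)/2\rceil+1,2)$-choosable, where ${\rm mad}$ is the maximum average degree. For a $\Delta$-regular graph this asks for vertex lists of size about $\Delta/2$.

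In this paper we first show that vertex lists of size $\lceil\Delta^{3/4}\ln\Delta\rceil$ suffice for every graph of large maximum degree $\Delta$. Next we show that vertex lists of size $1$ suffice if the graph is nearly regular and no neighbourhood is nearly complete. Thus the $(2,2)$ conjecture holds, in a stronger form, for almost all graphs, and for all $\Delta$-regular graphs with $\Delta$ large and clique number at most $\Delta^{1/10}$. For random graphs this extends to arbitrary lists a theorem of Addario-Berry, Dalal and Reed \cite{ADR} on the edge weights $1,2$. In the last section we show that, in the bound of \cite{WZdeg}, only the density of bipartite subgraphs matters. It follows that planar graphs are $(3,2)$-choosable, where \cite{WZdeg} gives $(4,2)$. The same argument proves the $(2,2)$ conjecture for line graphs. We do not settle either of the two conjectures for all graphs.

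The first two results use a random subgraph due to Frieze, Gould, Karo\'nski and Pfender \cite{FGKP}: each vertex $v$ receives a uniform $\theta_v\in[0,1]$, and $uv$ is selected when $\theta_u+\theta_v>1$. Przyby{\l}o \cite{P21,P22} and Alon and Wei \cite{AW} combined constructions of this kind with corrections along the edges to a small set of vertices, and we follow that plan. In those papers all edges have the same available weights, so the sum of $v$ is essentially determined by $\theta_v$. With arbitrary lists this fails, as one edge may outweigh all the others at a vertex. Our main new tool is a volume estimate (Lemma \ref{volume}), which rests on the fact that the vector of sums is a monotone map of $\theta$ whatever the lists are. It reduces the problem to colouring a subgraph of an interval graph.

\section{$(k,2)$-choosability}

The aim of this section is the following bound.

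\begin{theorem}\label{main}
If $\Delta$ is sufficiently large, then every graph of maximum degree at most $\Delta$ is $(\lceil\Delta^{3/4}\ln\Delta\rceil,2)$-choosable.
\end{theorem}

We set up the argument so that it can be used again in Section 3. Let $G$ have maximum degree at most $\Delta$, where $\Delta$ is a large integer, and let $L$ be a list assignment with $|L(e)|=2$ for every edge $e$. Subtracting a number from the list of an edge and adding it to the lists of both its ends changes no sum. So we assume that
$$L(e)=\{0,a_e\},\qquad a_e>0.$$
We call $a_e$ the {\em span} of $e$. To {\em switch on} $e$ is to give it weight $a_e$. Edges that are not switched on have weight $0$.

Fix a real number $\ell$ with $\Delta^{1/5}\le\ell\le\Delta^{1/2}$, and put
$$\lambda=\ln\Delta,\qquad \eta=\ell/\Delta,\qquad R=\lceil\lambda^{2/3}\sqrt\ell\,\rceil,\qquad b=\lceil\lambda\ell^{3/2}\rceil.$$
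Asymptotic notation refers to $\Delta\to\infty$, and implied constants are absolute. Note that $R=o(\ell)$.

A probability is {\em negligible} if it is $\exp(-\Omega(\lambda^{4/3}))$. By Bernstein's inequality, a sum of independent variables with variance $\sigma^2$, each within $K$ of its mean, differs from its mean by $t$ or more with probability at most $2\exp(-t^2/(2\sigma^2+Kt))$. This is negligible when $K=O(1)$, $\sigma^2=O(\ell)$ and $t\ge R/2$. We use the Lov\'asz Local Lemma (see \cite{MR}) in the following form. Suppose independent random choices are made at the vertices, and each vertex $v$ has $\Delta^{O(1)}$ bad events, each of negligible probability and determined by the choices within distance $2$ of $v$. Then some outcome avoids all bad events.

A vertex $v$ is {\em large} if $\eta d(v)\ge100R$. For a large vertex $v$, let $g_v$ be the $\lceil d(v)/2\rceil$-th smallest span at $v$, counted with multiplicity, and let
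$$\mu_v=\frac1{d(v)}\sum_{e\ni v}\min\{a_e,g_v\}.$$
At least half of the terms equal $g_v$, so $g_v\le2\mu_v$. The number $\mu_v$ will be the unit of length at $v$.

\begin{lemma}\label{chains}
There is a set $S\subseteq V$ with the following properties.
\begin{enumerate}
\item Every vertex has at most $9\ell$ neighbours in $S$.
\item Every large vertex $v$ is joined to $S$ by distinct edges $e_1,\ldots,e_n$, with $n\ge3\eta d(v)$, whose spans are at most $2\mu_v$ and whose partial sums $p_j=a_{e_1}+\cdots+a_{e_j}$ satisfy $p_j\le(j+R)\mu_v$ for $0\le j\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each vertex in $S$ independently with probability $8\eta$. For a large vertex $v$, fix $\lceil d(v)/2\rceil$ edges of smallest span at $v$. Their spans are at most $g_v\le2\mu_v$, and their average span is at most $\mu_v$. Let $e_1,\ldots,e_n$ be those of them whose other end is in $S$, in nondecreasing order of span. Then $n$ has mean at least $4\eta d(v)$, and $\sum_i(a_{e_i}/\mu_v-1)$ has mean at most $0$. The number of neighbours in $S$ of any vertex has mean at most $8\ell$.

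All three quantities are sums of independent bounded variables, with variance $O(\ell)$. By the Local Lemma we may assume that all of them are within $R$ of their means. This gives the first property, and also $n\ge3\eta d(v)$ and $p_n\le(n+R)\mu_v$. As the spans are sorted, $p_j\le(j/n)p_n\le(j+R)\mu_v$.
\end{proof}

Fix such a set $S$, and let $U$ be the set of large vertices outside $S$. For $v\in U$ we call $e_1,\ldots,e_n$ the {\em chain} of $v$. Switching on edges of this chain affects no vertex outside $S\cup\{v\}$.

Suppose that each $v\in U$ is given a number $\kappa_v\ge0$ and a nondecreasing function $h_v:[0,1]\to L(v)$ such that
\begin{equation}\label{h}
h_v(y)-h_v(x)\ge\mu_v\bigl(\kappa_v(y-x)-1\bigr)\qquad(0\le x\le y\le1).
\end{equation}
For instance, $h_v$ may be constant and $\kappa_v=0$. Given $\theta\in[0,1]^{V\setminus S}$, switch on the edges $uv$ of $G-S$ with $\theta_u+\theta_v>1$, and give each $v\in U$ the weight $h_v(\theta_v)$. The sum of $v\in U$ is then
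$$s_v=h_v(\theta_v)+\sum_{u\in N(v)\setminus S}a_{uv}\one[\theta_u+\theta_v>1].$$
We shall adjust this sum within the interval
\begin{equation}\label{I}
I_v=s_v+\bigl[\,0,\ (\eta d(v)+\eta\kappa_v-6R)\mu_v\,\bigr].
\end{equation}
Its length $|I_v|$ does not depend on $\theta$.

A {\em test} at $v\in U$ is a set $T$ of at most $\Delta$ pairs $(u,y)$ with $u\in N(v)\cap U$ and $y\in\mathbb R$. Its {\em score} is the number of vertices $u$ such that $s_v+y\in I_u$ for some $(u,y)\in T$.

\begin{lemma}\label{key}
Suppose at most $\Delta^3$ tests are specified at each vertex of $U$. Then there is a $\theta$ for which each of these tests $T$ has score at most $\eta|T|+2R$.
\end{lemma}

The adjustments will move the sums of the vertices of $S$ by amounts that we do not control. The next lemma protects these vertices against all such moves at once.

\begin{lemma}\label{reserve}
Let $B_w$ be a set of $b$ reals for each $w\in S$, and let $X_v$ be a set of at most $2\ell$ reals for each $v\in U$. There are sets $Z_v\subseteq X_v$ with $|Z_v|\le R$ such that the following holds. For all reals $y_w$ $(w\in S)$, one can choose $x_w\in y_w+B_w$ so that adjacent vertices of $S$ receive different numbers, and $x_w\notin X_v\setminus Z_v$ whenever $v\in U$ is adjacent to $w$.
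\end{lemma}

We deduce the theorem from these two lemmas, and prove them afterwards.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\ell=\Delta^{1/2}$, so that the vertex lists have size $b$. Since $\eta b\ge\lambda\Delta^{1/4}$, we have $R/\eta=o(b)$.

\begin{claim}\label{points}
For each $v\in U$ one can choose $h_v$ and $\kappa_v$ so that, for every $\theta$, at least $\eta d(v)+4R$ points of $I_v$ can be obtained as the sum of $v$ by changing only the weights of $v$ and of its chain.
\end{claim}

Write $d=d(v)$ and $\mu=\mu_v$, and let $z_1<\cdots<z_b$ be the elements of $L(v)$.

Suppose first that $z_{i+1}-z_i\ge\mu/4$ for all $i$. Let $h_v(x)=z_{\max\{1,\lceil bx\rceil\}}$ and $\kappa_v=11R/\eta$. As $\kappa_v\le b/4$, condition (\ref{h}) holds. Now $|I_v|=(\eta d+5R)\mu$, so $s_v+p_j\in I_v$ for $0\le j\le\eta d+4R$, as required.

Suppose next that $z,z+\beta\in L(v)$ with $0<\beta<\mu/4$. Let $h_v\equiv z$ and $\kappa_v=0$, so that $|I_v|=(\eta d-6R)\mu$. Let $j$ be the largest index with $p_j\le|I_v|$. Then $j+1>\eta d-7R$. If $j\ge2\eta d$, the points $s_v+p_0,\ldots,s_v+p_j$ suffice. Otherwise $j<n$, and hence $p_j>|I_v|-2\mu$. The edges of span at most $\mu/4$ contribute at most $\eta d\mu/2$ to $p_j$. So the number of indices $i\le j$ with $a_{e_i}>\mu/4$ is at least
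$$\frac{\eta d/2-6R-2}{2}\ge\frac{\eta d}4-4R.$$
For each of them, the attainable sum $s_v+p_{i-1}+\beta$ lies strictly between $s_v+p_{i-1}$ and $s_v+p_i$. Altogether we obtain at least $5\eta d/4-11R\ge\eta d+4R$ points. This proves Claim \ref{points}.

Apply Lemma \ref{key} with the single test $\{(u,0):u\in N(v)\cap U\}$ at each $v\in U$. Let $X_v$ consist of $\lceil\eta d(v)+4R\rceil\le2\ell$ of the points from Claim \ref{points}, and apply Lemma \ref{reserve} with $B_w=L(w)$.

Go through $U$ in nondecreasing order of $s_v$, choosing $x_v\in X_v\setminus Z_v$ different from the numbers chosen at earlier neighbours. If an earlier neighbour $u$ has $x_u\in I_v$, then $s_u\le s_v\le x_u$, and so $s_v\in I_u$. By the test at $v$, there are at most $\eta d(v)+2R$ such neighbours. Since $|X_v\setminus Z_v|\ge\eta d(v)+3R$, the choice is always possible.

Make $x_v$ the sum of $v$ for every $v\in U$, as in Claim \ref{points}. All edge weights are now fixed. For $w\in S$, let $y_w$ be the total weight of the edges at $w$, and give $w$ the weight $x_w-y_w\in L(w)$ provided by Lemma \ref{reserve}. Adjacent vertices of $S\cup U$ now have different sums. Each remaining vertex has degree less than $100R/\eta<b$, so its weight can be chosen greedily.
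\end{proof}

For the proof of Lemma \ref{key} we need the following estimate. Its bound does not involve the numbers $a_{ij}$.

\begin{lemma}\label{volume}
Let $f_0,\ldots,f_t:[0,1]\to\mathbb R$ be nondecreasing, let $a_{ij}=a_{ji}\ge0$, and put
$$\sigma_i(\theta)=f_i(\theta_i)+\sum_{j\ne i}a_{ij}\one[\theta_i+\theta_j>1]\qquad(0\le i\le t).$$
Suppose that for $1\le i\le t$ there are $m_i>0$ and $r_i\ge0$ with $f_i(y)-f_i(x)\ge m_i(y-x)-r_i$ whenever $x\le y$. If $J_1,\ldots,J_t$ are intervals and $\theta$ is uniform in $[0,1]^{t+1}$, then
$$\Pr\bigl(\sigma_i-\sigma_0\in J_i\text{ for }1\le i\le t\bigr)\le(t+1)\prod_{i=1}^t\frac{|J_i|+r_i}{m_i}.$$
\end{lemma}

\begin{proof}
For $i\ge1$ let $\tilde f_i(y)=\sup_{0\le x\le y}(f_i(x)+m_i(y-x))$. Then $f_i\le\tilde f_i\le f_i+r_i$, and $\tilde f_i(y)-m_iy$ is nondecreasing. Replacing $f_i$ by $\tilde f_i$ and $J_i$ by $J_i+[0,r_i]$, we may assume that $r_i=0$.

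Take two points $\theta,\theta'$, and write $\sigma_i'=\sigma_i(\theta')$. We have
\begin{equation}\label{mono}
\sum_{i=0}^t(\sigma_i-\sigma_i')(\theta_i-\theta_i')\ge\sum_{i=1}^tm_i(\theta_i-\theta_i')^2.
\end{equation}
Indeed, the functions $f_i$ contribute at least the right side, and a pair $\{i,j\}$ contributes
$$a_{ij}\bigl(\one[\theta_i+\theta_j>1]-\one[\theta_i'+\theta_j'>1]\bigr)\bigl((\theta_i+\theta_j)-(\theta_i'+\theta_j')\bigr)\ge0.$$

Now restrict to a slice $\theta_0+\cdots+\theta_t=c$. There the left side of (\ref{mono}) is unchanged when $\sigma_i$ and $\sigma'_i$ are replaced by $\sigma_i-\sigma_0$ and $\sigma'_i-\sigma'_0$. Define $X,Y\in\mathbb R^t$ by
$$X_i=\sqrt{m_i}\,\theta_i,\qquad Y_i=(\sigma_i-\sigma_0)/\sqrt{m_i}.$$
Then (\ref{mono}) reads $\langle Y-Y',X-X'\rangle\ge\|X-X'\|^2$, whence $\|X-X'\|\le\|Y-Y'\|$. So on the slice, $X$ is a $1$-Lipschitz function of $Y$. A $1$-Lipschitz map from a subset of $\mathbb R^t$ to $\mathbb R^t$ does not increase Lebesgue outer measure. Our event confines $Y$ to a box of volume $\prod_i|J_i|/\sqrt{m_i}$, and therefore confines $(\theta_1,\ldots,\theta_t)$ to a set of volume at most $\prod_i|J_i|/m_i$. The change of variables $\theta\mapsto(c,\theta_1,\ldots,\theta_t)$ preserves volume, and integrating over $0\le c\le t+1$ gives the result.
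\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Choose $\theta$ uniformly at random. For $u\in U$ let
$$F_u(x)=\sum_{u'\in N(u)\setminus S}\min\{a_{uu'},g_u\}\one[x+\theta_{u'}>1].$$
Call $u$ {\em steady} if, for all $0\le x\le y\le1$,
\begin{equation}\label{steady}
F_u(y)-F_u(x)\ge\mu_u\bigl((d(u)-2R/\eta)(y-x)-R-2\bigr).
\end{equation}

We first show that $u$ fails to be steady with negligible probability. Fix $x<y$ and put $\xi=y-x$. Then $(F_u(y)-F_u(x))/\mu_u$ is a sum of independent variables with values in $[0,2]$. Its variance is at most $4\Delta\xi$. Since $\ell\eta\le1$, its mean is at least $(d(u)-18\ell)\xi\ge(d(u)-R/\eta)\xi$. The number $\tau=R(1+\xi/\eta)$ satisfies $\tau\ge R$ and
$$\tau^2\ge4R^2\xi/\eta\ge4\lambda^{4/3}\Delta\xi,$$
so a deviation of $\tau$ has negligible probability. Hence, except with negligible probability, (\ref{steady}) holds without the term $-2$ for all multiples $x,y$ of $1/\Delta$. For general $x,y$, rounding inwards shortens the interval by at most $2/\Delta$, which gives (\ref{steady}). (If $y-x\le2/\Delta$, the inequality is trivial.)

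Let $T$ be a test at $v$, and take pairs $(u_1,y_1),\ldots,(u_R,y_R)\in T$ with the $u_i$ distinct. We claim that
\begin{equation}\label{joint}
\Pr\bigl(u_i\text{ is steady and }s_v+y_i\in I_{u_i}\text{ for all }i\bigr)\le(R+1)\eta^R.
\end{equation}
Put $u_0=v$, and condition on all coordinates of $\theta$ other than those of $u_0,\ldots,u_R$. The sums $s_{u_i}$ then have the form of the $\sigma_i$ in Lemma \ref{volume}. Here $f_i$ is $h_{u_i}$ plus the contribution of the edges of $G-S$ from $u_i$ to vertices outside $\{u_0,\ldots,u_R\}$.

We may assume that $u_1,\ldots,u_R$ are steady for some values of the remaining coordinates, since otherwise the conditional probability is $0$. At most $R$ terms of $F_{u_i}$ involve these coordinates, and each is at most $2\mu_{u_i}$. So by (\ref{h}) and (\ref{steady}), the hypothesis of Lemma \ref{volume} holds with
$$m_i=(d(u_i)+\kappa_{u_i}-2R/\eta)\mu_{u_i},\qquad r_i=4R\mu_{u_i}.$$
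The condition $s_v+y_i\in I_{u_i}$ places $s_{u_i}-s_v$ in a fixed interval of length $|I_{u_i}|$. By (\ref{I}), $(|I_{u_i}|+r_i)/m_i=\eta$. This proves (\ref{joint}).

Let $K$ be the number of steady vertices counted in the score of $T$, and let $M=\eta|T|\le\ell$. By (\ref{joint}), $\mathbb E\binom KR\le(R+1)M^R/R!$. If $K\ge M+2R$, then $\binom KR\ge(M+R)^R/R!$. Therefore
$$\Pr(K\ge M+2R)\le(R+1)\Bigl(\frac M{M+R}\Bigr)^R\le(R+1)\exp\Bigl(-\frac{R^2}{\ell+R}\Bigr),$$
which is negligible. By the Local Lemma, there is a $\theta$ for which every vertex of $U$ is steady and $K<M+2R$ for every test.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reserve}]
Call a translate of $B_w$ {\em relevant} if it meets $X_v$ for some neighbour $v\in U$ of $w$. Each $w\in S$ has at most $2\ell b\Delta$ relevant translates. Only the finitely many points of these translates and of the sets $X_v$ matter below.

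Let each $w\in S$ mark each point independently with probability $\rho=\lambda^{4/3}/b$. Note that $\ell\rho=o(1)$. Let $Z_v$ be the set of points of $X_v$ marked by a neighbour of $v$. Its size is a sum of at most $2\ell$ independent indicators, with mean at most $18\ell^2\rho=o(R)$. So $|Z_v|>R$ has negligible probability.

A point is {\em reserved} for $w$ if it is marked by $w$ and by no neighbour of $w$. A given relevant translate of $B_w$ contains no such point with probability at most $(1-\rho/2)^b\le\exp(-\lambda^{4/3}/2)$. By the Local Lemma we can fix the marks so that $|Z_v|\le R$ for all $v$, and every relevant translate of every $B_w$ contains a point reserved for $w$.

Now let the $y_w$ be given. If $y_w+B_w$ is relevant, let $x_w$ be a point of it reserved for $w$. These choices differ at adjacent vertices, and if $x_w\in X_v$ for a neighbour $v$, then $x_w\in Z_v$. For each remaining $w$, the set $y_w+B_w$ misses $X_v$ for all neighbours $v\in U$. As $b>9\ell$, these vertices can be treated greedily.
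\end{proof}

\section{$(1,2)$-choosability}

In this section we dispense with the choice at the vertices. We write $e(A)$ for the number of edges with both ends in $A$.

\begin{theorem}\label{sparse}
Let $\Delta$ be sufficiently large and let $\Delta^{-1/10}\le\varepsilon\le1$. Suppose that every vertex $v$ of $G$ satisfies
$$(1-\varepsilon/1000)\Delta\le d(v)\le\Delta\qquad\text{and}\qquad e(N(v))\le(1-\varepsilon)\Delta^2/2.$$
Then $G$ is $(1,2)$-choosable.
\end{theorem}

Some condition on the neighbourhoods is needed. A complete graph on at least two vertices has no proper weighting with vertex weight $0$ and edge weights $0,1$, because each of its spanning subgraphs has two vertices of equal degree.

We keep the notation of Section 2, now with $\ell=\Delta^{0.21}$, and we put $D=\lfloor\ell+2R\rfloor$. Then $R=o(\varepsilon\ell)$.

The vertex lists served two purposes in the proof of Theorem \ref{main}. They supplied the sets $B_w$, which will now come from edges. They also supplied the surplus needed for the greedy colouring, which will now come from repeated colours in neighbourhoods. For the latter we adapt the usual argument for colouring graphs with sparse neighbourhoods; see Molloy and Reed \cite{MR}.

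\begin{lemma}\label{colour}
Let $H$ be a graph of maximum degree at most $\Delta$ with linearly ordered vertices. Suppose each vertex $v$ has a list $\Lambda_v$ of at least $(1-\varepsilon/800)D$ colours, and let $N_c(v)$ be the set of neighbours of $v$ whose lists contain $c$. Assume that for every $v$:
\begin{enumerate}
\item at most $D$ earlier neighbours of $v$ have lists meeting $\Lambda_v$;
\item $|N_c(v)|\le D$ and $e(N_c(v))\le(1-\varepsilon/2)D^2/2$ for all $c\in\Lambda_v$.
\end{enumerate}
Then $H$ has a proper colouring from these lists.
\end{lemma}

\begin{proof}
Shorten all lists to size $n=\lceil(1-\varepsilon/800)D\rceil\le D$, and let $\alpha=1/(4D)$. Each vertex $u$ independently {\em picks} at most one colour, each $c\in\Lambda_u$ being picked with probability $\alpha$. For each $c\in\Lambda_u$ it also tosses an independent coin, which succeeds with probability $(1-\alpha)^{D-|N_c(u)|}$. We colour $u$ with $c$ if $u$ picks $c$, this coin succeeds, and no neighbour of $u$ picks $c$. The probability of this is
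$$q=\alpha(1-\alpha)^D\ge\frac3{16D}.$$
The resulting partial colouring is proper.

A colour $c\in\Lambda_v$ is {\em lost} at $v$ if the number $K$ of neighbours of $v$ coloured $c$ is positive. For nonadjacent $u,u'\in N_c(v)$, consider the event that both pick $c$, both their coins for $c$ succeed, and no other vertex of $N_c(u)\cup N_c(u')\cup N_c(v)$ picks $c$. These events are disjoint, each implies $K=2$, and each has probability at least $q^2(1-\alpha)^D\ge1/(40D^2)$. With $j=|N_c(v)|$, we get
$$\Pr(K\ge1)\le\mathbb EK-\Pr(K\ge2)\le qj-\frac{j(j-1)-(1-\varepsilon/2)D^2}{80D^2}.$$
The right side increases with $j$ on $[0,D]$, so it is at most $qD-\varepsilon/200$.

Let $W$ be the set of earlier neighbours of $v$ whose lists meet $\Lambda_v$. The expected number of colours not lost at $v$ exceeds the expected number of uncoloured vertices in $W$ by at least
\begin{equation}\label{gain}
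n\Bigl(1-qD+\frac\varepsilon{200}\Bigr)-D(1-nq)=n-D+\frac{\varepsilon n}{200}\ge\frac{\varepsilon D}{800}>4R.
\end{equation}

We show that each of these two numbers is within $2R$ of its mean, except with negligible probability. For the first, let $W_c=N_c(v)$ for $c\in\Lambda_v$. For the second, let $W_c=\{u\in W:c\in\Lambda_u\}$ for every colour $c$. In both cases $|W_c|\le D$ and $\sum_c|W_c|\le D^2$. Let $A_c$ count the vertices of $W_c$ that pick $c$ and whose coin for $c$ succeeds. Let $A'_c$ count those among them with a neighbour that picks $c$. The number of lost colours and the number of coloured vertices of $W$ are, respectively,
$$\sum_c\min\{A_c,A'_c+1\}-\sum_cA'_c\qquad\text{and}\qquad\sum_cA_c-\sum_cA'_c.$$

Let $Y=\sum_cY_c$ be one of these four sums. Then $Y_c$ is a nondecreasing function of the indicators of the picks and coins for colour $c$. As a vertex picks at most one colour, the family of all these indicators is negatively associated \cite{DR}. This implies $\mathbb Ee^{xY}\le\prod_c\mathbb Ee^{xY_c}$ for every real $x$. Also $0\le Y_c\le M_c$, where $M_c$, the number of vertices of $W_c$ picking $c$, is binomial with mean $\alpha|W_c|\le1/4$. For $|x|\le1$ we therefore have
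$$\mathbb Ee^{xY_c}\le1+x\mathbb EY_c+x^2\mathbb E(M_c^2e^{M_c})\le\exp\bigl(x\mathbb EY_c+O(x^2\alpha|W_c|)\bigr).$$
Hence $\mathbb Ee^{x(Y-\mathbb EY)}\le e^{O(x^2D)}$. Markov's inequality, with $x$ a small constant multiple of $\pm R/D$, shows that $|Y-\mathbb EY|\ge R$ has probability $\exp(-\Omega(R^2/D))$, which is negligible.

By (\ref{gain}) and the Local Lemma, there is an outcome in which every vertex has more colours left than uncoloured vertices in its set $W$. Complete the colouring greedily in the given order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
Every vertex is large. Take $S$ from Lemma \ref{chains}, so that $U=V\setminus S$. For $v\in U$, let $h_v$ be constant, equal to the only element of $L(v)$, and let $\kappa_v=0$.

We first construct the sets $B_w$. Let each $v\in U$ independently {\em donate} at most one of its edges to $S$, each such edge being chosen with probability $4b/\Delta$. This is possible as $36\ell b/\Delta=o(1)$. A vertex that donates an edge is a {\em donor}. Each $w\in S$ has at least $\Delta/2$ neighbours in $U$, so it receives at least $2b$ edges in expectation. By Bernstein's inequality and the Local Lemma, we may fix the donations so that each $w\in S$ receives at least $b$ edges and each vertex is adjacent to at most $72\ell b$ donors. Order the edges received by $w$, and let $B_w$ consist of $b$ of the partial sums of their spans.

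For a donor $v$, let $a_v$ be the span of its donated edge, and remove that edge from the chain of $v$ if it occurs there. After this, the $j$th partial sum of any chain is at most $(j+1+R)\mu_v$. Put
$$m=\lfloor(1-\varepsilon/1000)\ell\rfloor-7R,$$
and let $P_v$ be the set of partial sums with $0\le j<m$. Since $m+R\le\eta d(v)-6R$, we have $s_v+P_v\subseteq I_v$ for every $\theta$. Let $P_v^+=P_v\cup(P_v+a_v)$ if $v$ is a donor, and $P_v^+=P_v$ otherwise.

At each $v\in U$ we specify the following tests. Here $C_j$ is the set of $u\in N(v)$ with $|N(u)\cap N(v)|\ge j$.
\begin{itemize}
\item[(a)] The tests $\{(u,y):u\in A\cap U\}$, where $y\in P_v$, and $A$ is $N(v)$, or $N(v)\cap N(u')$ with $u'\in N(v)$, or $C_j$ with $1\le j\le\Delta$.
\item[(b)] One test consisting of all pairs $(u,y)$ and $(u,y-a_u)$, where $u$ is a donor adjacent to $v$ and $y\in P_v^+$.
\end{itemize}
The test in (b) has at most $288\ell^2b=O(\lambda\Delta^{0.735})$ pairs, which is less than $1/\eta=\Delta^{0.79}$. Fix $\theta$ by Lemma \ref{key}, and put $X_v=s_v+P_v^+$. By (b),
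\begin{equation}\label{donors}
\text{each $v\in U$ is adjacent to at most $2R$ donors $u$ with $X_u\cap X_v\ne\emptyset$.}
\end{equation}
As $|X_v|\le2\ell$, we may take sets $Z_v$ from Lemma \ref{reserve}.

Each donor will hold two possible sums, as the vertices do in \cite{KKP}. Treat the donors in turn. For a donor $v$, choose $x_v\in s_v+P_v$ so that $\{x_v,x_v+a_v\}$ misses $Z_v$ and misses $\{x_u,x_u+a_u\}$ for every adjacent donor $u$ already treated. By (\ref{donors}), at most $2R+8R<m$ choices are excluded.

Let $H$ be the subgraph induced by the other vertices of $U$, in nondecreasing order of $s_v$. For $v\in V(H)$, obtain $\Lambda_v$ from $X_v\setminus Z_v$ by deleting $x_u$ and $x_u+a_u$ for every adjacent donor $u$. Then $\Lambda_v\subseteq I_v$, and by (\ref{donors}),
$$|\Lambda_v|\ge m-5R\ge(1-\varepsilon/800)D.$$

We check the two conditions of Lemma \ref{colour}. If the list of an earlier neighbour $u$ meets $\Lambda_v$, then $s_v\in I_u$. So the first condition follows from (a) with $y=0$ and $A=N(v)$. For the second, let $c\in\Lambda_v$ and
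$$W=\{u\in N(v)\cap U:c\in I_u\}\supseteq N_c(v).$$
The tests in (a) with $y=c-s_v$ give $|W\cap A|\le\eta|A|+2R$ for each of the listed sets $A$. Thus $|W|\le D$, and
\begin{align*}
2e(W)&=\sum_{u\in W}|W\cap N(u)|\le\eta\sum_{u\in W}|N(u)\cap N(v)|+2RD\\
&=\eta\sum_{j=1}^\Delta|W\cap C_j|+2RD\le\eta^2\sum_{j=1}^\Delta|C_j|+2R\ell+2RD.
\end{align*}
Since $\sum_j|C_j|=2e(N(v))\le(1-\varepsilon)\Delta^2$, this is at most $(1-\varepsilon)\ell^2+4RD\le(1-\varepsilon/2)D^2$. So $H$ has a proper colouring $x_v\in\Lambda_v$.

For each $v\in U$, switch on the initial segment of its chain that makes its sum $x_v$. Let $y_w$ be the current sum of $w\in S$, and take $x_w\in y_w+B_w$ from Lemma \ref{reserve}. Make $x_w$ the sum of $w$ by switching on edges donated to $w$. This leaves the sums in $H$ unchanged, and each donor $v$ ends with sum $x_v$ or $x_v+a_v$. Hence adjacent vertices of $U$ have different sums, and the sum of each $v\in U$ lies in $X_v\setminus Z_v$. By Lemma \ref{reserve}, the edges meeting $S$ also have different sums at their ends.
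\end{proof}

\begin{corollary}
For sufficiently large $\Delta$, every $\Delta$-regular graph with clique number at most $\Delta^{1/10}$ is $(1,2)$-choosable. In particular, this holds for regular triangle-free graphs of large degree.
\end{corollary}

\begin{proof}
By Tur\'an's theorem, Theorem \ref{sparse} applies with $\varepsilon=\Delta^{-1/10}$.
\end{proof}

\begin{corollary}
Fix $p_0<1$ and let $(\ln n)^2/n\le p\le p_0$. With probability tending to $1$ as $n\to\infty$, the random graph $G(n,p)$ is $(1,2)$-choosable. In particular, almost all graphs are $(2,2)$-choosable.
\end{corollary}

\begin{proof}
By Bernstein's inequality and a union bound, with probability tending to $1$ all degrees are $(1+o(1))np$, and any two vertices have at most $(p_0+o(1))np$ common neighbours. Apply Theorem \ref{sparse} with $\Delta$ the maximum degree and $\varepsilon=(1-p_0)/2$.
\end{proof}

\section{Graphs with bounded least eigenvalue}

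This section gives a condition that does not involve the maximum degree. For disjoint sets $A,B\subseteq V$, let $e(A,B)$ be the number of edges between them.

\begin{theorem}\label{cut}
Let $k$ be a positive integer. If
$$e(A,B)\le e(A)+e(B)+k(|A|+|B|)$$
for all disjoint $A,B\subseteq V$, then $G$ is $(k+1,2)$-choosable.
\end{theorem}

The proof combines the inner product of polynomials used by Cao \cite{Cao} and Zhu \cite{Zhu} with a known fact from zonotopal algebra \cite{AP,HR}, whose short proof we include. For a polynomial $f$ on a finite-dimensional real vector space and a vector $h$, let $\deg_hf$ be the degree of $f(x+th)$ in $t$.

\begin{lemma}\label{span}
Let $\xi_1,\ldots,\xi_N$ be linear forms. If $\deg_hf\le|\{i:\xi_i(h)\ne0\}|$ for every $h$, then $f$ is a linear combination of the products $\xi_J=\prod_{i\in J}\xi_i$, $J\subseteq\{1,\ldots,N\}$.
\end{lemma}

\begin{proof}
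We use induction on $N$. If $N=0$, then $f$ is constant. Let $N\ge1$. We may assume $\xi_N\ne0$, as otherwise it can be discarded. On the kernel of $\xi_N$, the hypothesis holds for the first $N-1$ forms. So $f=f_1+\xi_Nf_2$, where $f_1$ is a linear combination of products of these forms and $f_2$ is a polynomial. Both $f$ and $f_1$ satisfy the hypothesis for $\xi_1,\ldots,\xi_N$, and hence so does $\xi_Nf_2$. As $\deg_h$ is additive on products, $f_2$ satisfies it for $\xi_1,\ldots,\xi_{N-1}$. Apply the induction hypothesis to $f_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cut}]
Orient $G$ arbitrarily, and let $Q=\prod_{uv\in E}(x_u-x_v)$, a polynomial on $\mathbb R^V$. Let $\xi_1,\ldots,\xi_N$ consist of $x_u+x_v$ for each edge $uv$ and $k$ copies of $x_v$ for each vertex $v$.

For $h\in\mathbb R^V$, $\deg_hQ$ is the number of edges $uv$ with $h_u\ne h_v$. For $t>0$, let $A_t=\{v:h_v=t\}$ and $B_t=\{v:h_v=-t\}$. The edges with $h_u\ne h_v$ and $h_u+h_v=0$ are those joining some $A_t$ to $B_t$. The edges with $h_u=h_v$ and $h_u+h_v\ne0$ are those inside some $A_t$ or $B_t$. Therefore
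\begin{multline*}
|\{i:\xi_i(h)\ne0\}|-\deg_hQ\\
=\sum_{t>0}\bigl(e(A_t)+e(B_t)+k(|A_t|+|B_t|)-e(A_t,B_t)\bigr)\ge0.
\end{multline*}
By Lemma \ref{span} and homogeneity, $Q$ is a linear combination of products $\xi_J$ with $|J|=|E|$.

Write $f(\partial)$ for the operator obtained from $f$ by substituting $\partial/\partial x_v$ for $x_v$. If $Q=\sum_\gamma c_\gamma x^\gamma$, then $Q(\partial)Q=\sum_\gamma\gamma!\,c_\gamma^2>0$. Hence $\xi_J(\partial)Q$ is a nonzero constant for some $J$ with $|J|=|E|$.

Let $P$ be obtained from $Q$ by substituting $y_v+\sum_{e\ni v}y_e$ for each $x_v$. A total weighting is proper exactly when $P$ does not vanish at it. By the chain rule, differentiating $P$ in $y_v$ corresponds to applying $\partial/\partial x_v$ to $Q$, and differentiating in $y_{uv}$ corresponds to applying $\partial/\partial x_u+\partial/\partial x_v$. So $P$ has a monomial of degree $|E|=\deg P$ with nonzero coefficient, in which each vertex variable has exponent at most $k$ and each edge variable has exponent at most $1$. By the Combinatorial Nullstellensatz \cite{Alon}, $P$ is nonzero somewhere on any product of lists whose sizes exceed these exponents.
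\end{proof}

\begin{corollary}
If the adjacency matrix of $G$ has least eigenvalue at least $-2k$, then $G$ is $(k+1,2)$-choosable. In particular, every line graph is $(2,2)$-choosable.
\end{corollary}

\begin{proof}
Evaluating the adjacency form at $\one_A-\one_B$ gives
$$2\bigl(e(A)+e(B)-e(A,B)\bigr)\ge-2k(|A|+|B|).$$
Line graphs have least eigenvalue at least $-2$.
\end{proof}

\begin{corollary}
If every bipartite subgraph of $G$ has average degree at most $2k$, then $G$ is $(k+1,2)$-choosable. In particular, every planar graph is $(3,2)$-choosable.
\end{corollary}

\begin{proof}
The hypothesis gives $e(A,B)\le k(|A|+|B|)$. By Euler's formula, it holds for planar graphs with $k=2$.
\end{proof}

\end{document}
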